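\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\Poly}{\mathbf{Poly}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Exp}{Exp}
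\DeclareMathOperator{\Aut}{Aut}

\title{A Characterization of Cartesian Closed Bicategories\\ of Polynomial Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finitary polynomials in groupoids form a cartesian closed bicategory, by a
theorem of Finster, Mimram, Lucas and Seiller which Harington and Mimram have
extended to other universes of arities. We determine exactly when such a closure
exists. Over any $\infty$-category with finite limits, and for any class of
arities, polynomials and their cartesian morphisms form a cartesian closed
$(\infty,2)$-category if and only if the base is extensive and the arities are
classified by a univalent universe containing $0$ and~$2$. The same conditions
characterize the closure of the bicategory of polynomials and equivalences,
provided that it is required in every context, and a counterexample shows that
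this proviso is needed. For polynomials in $n$-types it can be dropped, and we
describe all the admissible classes of arities. When $n\geq1$, the closure of the
homotopy category already forces univalence, so that Girard's merely
1-categorical closure is specific to sets.
\end{abstract}

\section{Introduction}
A polynomial functor builds a family of objects from another one by taking sums
of products~\cite{GK,GHK}. In order to interpret the $\lambda$-calculus with such
functors as morphisms, one needs a cartesian closed structure. Girard found one
for finitary polynomials in sets taken up to isomorphism~\cite{Gir}, but it is
not compatible with 2-cells~\cite{Gir,Tay,Has,FGP}. Finster, Mimram, Lucas and
Seiller~\cite{FMLS} repaired this by working in homotopy type theory. Their main
theorem says that the bicategory of groupoids, finitary polynomials and
equivalences is cartesian closed, with internal hom
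\[
  [J,K]=\Exp J\times K,
  \qquad
  \Exp J=\sum_{v:V}(A_v\to J),
\]
where $(A_v)_{v:V}$ is the univalent universe of finite types.

This construction has since been developed in several ways. Harington and Mimram
replaced finite types by a suitably closed universe of arities, and exhibited the
resulting wild category of polynomials as a Kleisli category over
spans~\cite{HM24}. They then built $\infty$-categorical models of linear logic,
including variants of spans and profunctors~\cite{HM25}. Related bicategorical
models are studied in~\cite{Mel,CF,FGP,MOV}. These works construct a closure from
suitable data. They leave open whether these data are needed: another internal
hom could conceivably exist over a base with no univalent universe, or for
arities which are not closed under sums.

We give here a necessary and sufficient condition (Theorem~\ref{thm:main}). The
base is any $\infty$-category with finite limits, and we only ask of the arities
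what is used to define and compose polynomials. Then the $(\infty,2)$-category of
polynomials, with all cartesian 2-cells, is cartesian closed \emph{if and only
if} the base is extensive, $0$ and $2$ are arities, and the arities have a
univalent classifier. These conditions are also equivalent to the closure, in
every context, of the bicategory of polynomials and equivalences. Sufficiency
uses the currying of~\cite{FMLS,HM24}, which we carry out over an arbitrary base,
coherently and for non-invertible 2-cells. Necessity is the main novelty. Its
central step shows that any evaluation morphism, even in the homotopy category,
must be linear in the function being evaluated.

For the bicategory, one would like to remove the words ``in every context''. We
show that this is impossible in general (Proposition~\ref{prop:counter}), but
possible for polynomials in $n$-types, where we obtain a complete classification
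for every $0\leq n\leq\infty$ (Theorem~\ref{thm:types}). In groupoids, for
instance, a class of arities yields a cartesian closed bicategory exactly when it
is small, contains $0$ and $2$, and consists of groupoids whose automorphism
groups have trivial center. Our proofs are written in ordinary higher category
theory~\cite{HTT} and have not been formalized. They recover the theorem
of~\cite{FMLS} as interpreted in any $\infty$-topos.

Section~\ref{sec:poly} sets up polynomials over a general base. Products are
studied in Section~\ref{sec:cart} and exponentials in Section~\ref{sec:closed}.
The characterization is proved in Section~\ref{sec:main}, and specialized to
truncated types in Section~\ref{sec:types}.

\section{Polynomial functors}
\label{sec:poly}
This section fixes definitions and collects standard facts. Throughout, $\cC$ is
an $\infty$-category with finite limits. Ordinary categories and the
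$(2,1)$-category of groupoids are particular cases. A \emph{space} is an
$\infty$-groupoid, $\Map$ denotes mapping spaces, and presheaves are allowed to
take large values. For $f:X\to Y$, we write $\Delta_f:\cC/Y\to\cC/X$ for the
pullback functor, $\Sigma_f$ for its left adjoint, and $\Pi_f$ for its right
adjoint when there is one.

\subsection{Classes of arities}
\begin{definition}
  A \emph{class of arities} is a class $\cA$ of morphisms of $\cC$ which contains
  the equivalences, is stable under composition and pullback, and is such that
  $\Pi_p$ exists for every $p\in\cA$. Its elements are called \emph{arities}.
\end{definition}

\noindent
We write $\Ar_I(B)$ for the space of spans $I\leftarrow A\to B$ whose right leg
is an arity. It is a presheaf in~$B$, by pullback, and we set $\Ar=\Ar_1$.

\begin{definition}
  A \emph{classifier} for $\cA$ is an arity $u:A\to V$ such that pulling back $u$
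  induces an equivalence $\Map(B,V)\to\Ar(B)$ for every $B$.
\end{definition}

\noindent
In other words, $u$ is a univalent family whose pullbacks are the
arities~\cite{GeK}. Given a classifier, we set $\Exp J=\Pi_u(A\times J)$. By
adjunction, this object represents $\Ar_J$.

Recall that $\cC$ is \emph{extensive} when it has finite coproducts, $\cC/0$ is
trivial, and the pullback functors $\cC/(J+K)\to\cC/J\times\cC/K$ are
equivalences. We then say that $\cA$ is \emph{closed under sums} when $p+q$ is an
arity for all arities $p$ and $q$.

\begin{definition}
  The pair $(\cC,\cA)$ is \emph{additive} when $\cC$ is extensive, $\cA$ is closed
  under sums, and $0\to1$ and $1+1\to1$ are arities.
\end{definition}

\subsection{2-categorical structure}
As in~\cite{KK}, we treat polynomial functors as indexed functors. Each object
$I$ determines an indexed category $\ul I:X\mapsto\cC/(X\times I)$. By the
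Beck--Chevalley conditions, $\Sigma_f\dashv\Delta_f$ and, for an arity $p$,
$\Delta_p\dashv\Pi_p$ extend to adjunctions between such indexed categories. A
\emph{polynomial} $P:I\to J$ is a diagram
\[
  I\xleftarrow{\ s\ }A\xrightarrow{\ p\ }B\xrightarrow{\ t\ }J
\]
with $p\in\cA$. We call $B$ its object of \emph{operations}, $A$ its object of
\emph{parameters} and $p$ its \emph{arity}. We also write $P$ for the indexed
functor $\Sigma_t\Pi_p\Delta_s:\ul I\to\ul J$, and for its component
$\cC/I\to\cC/J$. In type-theoretic notation,
$P(x)_j=\sum_{b:B_j}\prod_{a:A_b}x_{s(a)}$. The object $t$ of $\cC/J$ is recovered
as $\Op P=P(1)$.

Polynomial functors compose, by the Beck--Chevalley and distributivity
equivalences~\cite{GK,GHK,EH}. An operation of $QP$ consists of an operation $c$
of $Q$ and an operation $\beta(a)$ of $P$, of the appropriate color, for every
parameter $a$ of $c$. We have
\begin{equation}
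  \label{eq:comp}
  \Op(QP)=Q(\Op P),
  \qquad
  A^{QP}_{(c,\beta)}=\sum_{a:A^Q_c}A^P_{\beta(a)}.
\end{equation}
An indexed transformation is \emph{cartesian} when its naturality squares are
pullbacks. Since polynomial functors preserve pullbacks, whiskering by them
preserves this property. We thus have an $(\infty,2)$-category $\Poly(\cC,\cA)$,
or simply $\Poly$, of objects of $\cC$, polynomial indexed functors and cartesian
transformations. A construction starting from diagrams is given in~\cite{EH}.

A polynomial is a \emph{monomial} when $t$ is invertible, that is, when
$P(1)\simeq1$. It is \emph{linear} when $p$ is invertible, and a
\emph{pushforward} when it is equivalent to some $\Sigma_f$. The next lemma
justifies identifying diagrams with functors.

\begin{lemma}
  \label{lem:rep}
  The functor $\Op:\Poly(I,J)\to\cC/J$ is a right fibration. Its fiber over
  $t:B\to J$ is identified, by $N\mapsto\Sigma_tN$, with the space of monomials
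  $I\to B$. This space is equivalent to $\Ar_I(B)$, naturally in $B$, with
  $\Pi_p\Delta_s$ corresponding to $(s,p)$.
\end{lemma}
\begin{proof}
  On the category of all indexed functors $\ul I\to\ul J$, evaluation at $1$
  preserves pullbacks and has a fully faithful right adjoint, given by constant
  functors. It is thus a cartesian fibration, the lift of $B'\to F(1)$ being
  $F\times_{F(1)}B'\to F$. By pasting of pullbacks, its cartesian arrows are the
  cartesian transformations. Its fiber over $t$ consists of the functors
  $\Sigma_tN$, where $N:\ul I\to\ul B$ preserves the terminal object, and
  restriction along $f:B'\to B$ sends $N$ to $\Delta_fN$. This preserves monomials
  by Beck--Chevalley, whence the first two claims.

  A monomial $\Pi_p\Delta_s$ is determined by its indexed left adjoint
  $L=\Sigma_s\Delta_p$. Seen as a fibration over $\cC$, the indexed category
  $\ul B$ is the category of spans $X\leftarrow Z\to B$, projected to $X$. This is
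  the free cocartesian fibration on $\cC/B\to\cC$~\cite[Theorem~4.5]{GHN}: a
  functor over $\cC$ preserving cocartesian arrows, such as $L$, is the same as
  its restriction along $i:(Z\to B)\mapsto(Z=Z\to B)$. The functor $Li$ sends all
  arrows to cartesian ones, so by the Yoneda lemma it is the same as its value at
  $\id_B$, which is the span $(s,p)$. This embeds the space of monomials in the
  space of objects of $\cC/(B\times I)$, with image $\Ar_I(B)$. The embedding is
  natural in $B$ because $i$ is.
\end{proof}

\noindent
Consequently, $\Poly(I,J)\to\cC$ is the right fibration associated with the
presheaf
\[
  \cP_{I,J}(B)=\Ar_I(B)\times\Map(B,J),
\]
and, for a polynomial $P$ with operations $B$, the functor $\Op$ induces an
equivalence
\begin{equation}
  \label{eq:slice}
  \Poly(I,J)/P\simeq\cC/B.
\end{equation}
We will use two invertibility criteria.

\begin{lemma}
  \label{lem:span}
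  If $I\xleftarrow{s}A\xrightarrow{p}B$ is any span such that
  $\Sigma_s\Delta_p:\cC/B\to\cC/I$ is an equivalence, then $s$ and $p$ are
  invertible. In particular, invertible monomials are pushforwards along
  equivalences.
\end{lemma}
\begin{proof}
  The functor sends the terminal object to $s$, so $s$ is invertible. Then
  $\Delta_p$ is an equivalence, hence so is its adjoint $\Sigma_p$, which sends the
  terminal object to $p$.
\end{proof}

\begin{lemma}
  \label{lem:cancel}
  Let $N:I\to B$ be a monomial, $M:B\to I$ a polynomial and $t:B\to J$ a morphism
  of $\cC$. If $MN\simeq\id$ and $\Sigma_tNM\simeq\Sigma_t$, then $N$ is invertible.
\end{lemma}
\begin{proof}
  We have $M(1)\simeq MN(1)\simeq1$, so $NM$ is a monomial. By
  Lemma~\ref{lem:rep}, the second equivalence provides an automorphism $\beta$ of
  $B$ with $NM\simeq\Delta_\beta$. Thus $N$ has both a left and a right inverse.
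\end{proof}

\subsection{Notions of cartesian closure}
Products in $\Poly$ are defined by the usual equivalences of hom-categories. We
write $\&$ for them and $\langle-,-\rangle$ for pairing. An \emph{exponential}
$[J,K]$ is an object $E$ with a polynomial $\ev:E\mathbin{\&}J\to K$ such that
\[
  \Phi_I:\Poly(I,E)\to\Poly(I\mathbin{\&}J,K),
  \qquad
  F\mapsto\ev\circ(F\mathbin{\&}\id_J),
\]
is an equivalence for every $I$. We then call $F$ the \emph{transpose} of
$\Phi_I(F)$, or its \emph{name} when $I$ is terminal in $\Poly$.

Keeping only invertible 2-cells and replacing the spaces of polynomials by their
fundamental groupoids gives a bicategory $h_2\Poly$. For finitary polynomials in
groupoids, this is the bicategory of~\cite{FMLS}, with the truncation made
explicit as in~\cite{HM24}. Taking sets of components instead gives the homotopy
category $h_1\Poly$. Products and exponentials descend from $\Poly$ to
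$h_2\Poly$, and from $h_2\Poly$ to $h_1\Poly$.

Every slice $\cC/X$ inherits a class of arities, still written $\cA$. For
$Y\to X$, restriction of indexed categories gives a \emph{base change} functor
$\Poly(\cC/X,\cA)\to\Poly(\cC/Y,\cA)$, which acts by pullback on objects and
diagrams.

\begin{definition}
  For $m=1,2$, we say that $h_m\Poly(\cC,\cA)$ is \emph{stably} cartesian closed
  when every $h_m\Poly(\cC/X,\cA)$ is cartesian closed and the base change
  functors preserve finite products and exponentials.
\end{definition}

\noindent
This is the form of closure provided by a construction in type theory, which can
be performed in any context and commutes with substitution.

\section{Cartesian structure}
\label{sec:cart}
\subsection{Products of polynomials}
The following is well known, see for instance~\cite[Section~2.6]{EH}.

\begin{proposition}
  \label{prop:prod}
  If $\cC$ is extensive and $\cA$ is closed under sums, then $0$ is terminal in
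  $\Poly$, and $J+K$ is the product of $J$ and $K$, with projections the pullback
  functors along the inclusions.
\end{proposition}
\begin{proof}
  By extensivity, $\ul0$ is terminal and $\ul{J+K}\simeq\ul J\times\ul K$. The
  functor $\ul I\to\ul0$ is the polynomial with no operations. The pairing of two
  polynomials is the polynomial obtained by summing their arities. Finally, a
  transformation into a product is cartesian exactly when its components are.
\end{proof}

We now prove the converse. For spans in an ordinary category, it is due to Lack,
Walters and Wood~\cite{LWW}.

\begin{lemma}
  \label{lem:recog}
  Suppose that $h_1\Poly$ has finite products.
  \begin{enumerate}[(1)]
  \item Its terminal object is a strict initial object $0$ of $\cC$, and
    $\Poly(0,K)$ is the full subcategory of $\cC/K$ on those $Z\to K$ such that
    $0\to Z$ is an arity.
  \item Suppose that any $J$ and $K$ have a product $W$ with projections of the
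    form $\Delta_{s_1},\Delta_{s_2}$ inducing an equivalence
    $\cC/W\to\cC/J\times\cC/K$. Then $\cC$ is extensive and $\cA$ is closed under
    sums.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $T$ be terminal. All the polynomials $1\leftarrow Z=Z\to T$ are
  equivalent, so every morphism $Z\to T$ is invertible. The space $\Map(T,Y)$ is
  that of sections of $T\times Y\to T$, and is therefore contractible. The last
  claim follows from Lemma~\ref{lem:rep}.

  (2) Taking sections of $W\times Y\to W$ gives
  $\Map(W,Y)\simeq\Map(J,Y)\times\Map(K,Y)$. Thus $W=J+K$ and $\cC$ is extensive.
  Two arities $p:A\to J$ and $q:A'\to K$ define monomials $1\to J$ and $1\to K$.
  The arity of their pairing restricts to $p$ over $J$ and to $q$ over $K$, so it
  is $p+q$.
\end{proof}

\begin{proposition}
  \label{prop:ext2}
  If $\Poly$ has finite products, then $\cC$ is extensive and $\cA$ is closed
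  under sums.
\end{proposition}
\begin{proof}
  Let $W$ be a product of $J$ and $K$. Write its projections as
  $\pi_i=\Sigma_{t_i}N_i$, where $N_i=\Pi_{p_i}\Delta_{s_i}$ and $p_i:A_i\to B_i$.
  Slicing the equivalence $\Poly(W,W)\simeq\Poly(W,J)\times\Poly(W,K)$ over the
  identity and using~\eqref{eq:slice}, we find that
  \[
    (N_1,N_2):\cC/W\to\cC/B_1\times\cC/B_2
  \]
  is an equivalence. Under it, the left adjoint $\Sigma_{s_1}\Delta_{p_1}$ of $N_1$
  becomes $X\mapsto(X,0)$. Since $0$ is strict, this functor identifies $\cC/B_1$
  with the slice over the image of the terminal object. That is,
  $\Delta_{p_1}:\cC/B_1\to\cC/A_1$ is an equivalence, and $p_1$ is invertible by
  Lemma~\ref{lem:span}. The same holds for $p_2$, so we may assume
  $N_i=\Delta_{s_i}$.

  The arity of $\pi_iF$ is then the pullback along $s_i$ of the arity of $F$.
  Hence $F:1\to W$ is linear if and only if both $\pi_iF$ are. Linear polynomials
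  $1\to W$ form the category $\cC/W$, so the universal property restricts to an
  equivalence
  $(\Sigma_{t_1}\times\Sigma_{t_2})(N_1,N_2):\cC/W\to\cC/J\times\cC/K$. As it
  preserves the terminal object, $t_1$ and $t_2$ are invertible, and
  Lemma~\ref{lem:recog} applies.
\end{proof}

\subsection{Products in the homotopy category}
The previous proof relies on non-invertible 2-cells. Two lemmas will allow us to
do without them.

\begin{lemma}
  \label{lem:push}
  In $h_1\Poly$, the pushforwards are exactly the morphisms with the right
  lifting property against monomials. In particular, a product
  $\Sigma_f\mathbin{\&}\Sigma_g$ is a pushforward.
\end{lemma}
\begin{proof}
  Suppose that $GN\simeq\Sigma_fH$ with $N$ a monomial. Write $G=\Sigma_tG'$ and
  $H=\Sigma_vH'$ with $G'$ and $H'$ monomials. By Lemma~\ref{lem:rep}, we can
  identify the operations of the two sides so that $t\simeq fv$ and
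  $G'N\simeq H'$. Then $\Sigma_vG'$ is a lift. Conversely, if $F=\Sigma_tN$ has the
  lifting property, the square $F\circ\id\simeq\Sigma_t\circ N$ yields $M$ with
  $MN\simeq\id$ and $FM\simeq\Sigma_t$. We conclude by Lemmas~\ref{lem:cancel}
  and~\ref{lem:span}. Finally, in any category, a class defined by a right lifting
  property is stable under products.
\end{proof}

The second lemma is a simple case of Cisinski's approximation
theorem~\cite[Section~7.6]{Cis}.

\begin{lemma}
  \label{lem:approx}
  Let $\pi:\cD\to\cD'$ be a left exact functor between $\infty$-categories with
  finite limits. If every induced functor $\cD/Z\to\cD'/\pi Z$ is bijective on
  equivalence classes of objects, then $\pi$ is an equivalence.
\end{lemma}
\begin{proof}
  The hypothesis makes $\pi$ essentially surjective and conservative. Let
  $q:Y\to Z$. A section of $\pi q$, seen as an object over $\pi Y$, is the image of
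  some $y:Z'\to Y$, and $qy$ is invertible by conservativity. So $\pi$ is
  surjective on the components of spaces of sections. The space of paths between
  two sections is the space of sections of their equalizer, which $\pi$ preserves.
  The same surjectivity therefore holds for all iterated path spaces, and $\pi$
  induces equivalences on spaces of sections. These include all mapping spaces.
\end{proof}

\begin{proposition}
  \label{prop:ext1}
  If $h_1\Poly$ has finite products and $0\to1$ is an arity, then $\cC$ is
  extensive and $\cA$ is closed under sums.
\end{proposition}
\begin{proof}
  Let $(W,\pi_1,\pi_2)$ be any product of $J$ and $K$. By hypothesis
  $\Poly(0,W)=\cC/W$, so the functor
  $\pi=(\pi_1,\pi_2):\cC/W\to\cC/J\times\cC/K$ is bijective on equivalence classes.
  Write $\langle Y,Y'\rangle$ for a preimage of $(Y,Y')$.

  We first determine the projections. For fixed $Y'$, the assignment
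  $Y\mapsto\langle Y,Y'\rangle$ is the action on objects of a polynomial functor,
  namely the pairing of $\id_J$ with the constant $Y'$. The same holds in the
  other variable. We thus have morphisms
  $\langle Y,Y'\rangle\to\langle1,Y'\rangle\to\langle1,1\rangle$. In particular the
  terminal object of $\cC/W$ maps to $\langle1,1\rangle$, and is a retract of it.
  Hence $\pi(1)$ is terminal, and the $\pi_i$ are monomials. Now identify $J$ with
  $J\mathbin{\&}0$. By Lemma~\ref{lem:push}, the product of $\id_J$ with the
  pushforward along $0\to K$ is a pushforward $\Sigma_j:J\to W$, and it satisfies
  $\pi_1\Sigma_j\simeq\id$. By~\eqref{eq:comp}, the arity of this composite is the
  pullback of the arity of $\pi_1$ along $\Op(\pi_1\Sigma_j)\to J$, which is
  invertible. So $\pi_1$ is linear. We have shown that $\pi_1=\Delta_{s_1}$ for
  some $s_1:J\to W$, and similarly $\pi_2=\Delta_{s_2}$.

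  Next, let $z:Z\to W$, with image $(f:Z_1\to J,\ g:Z_2\to K)$ under $\pi$. Let
  $W'$ be a product of $Z_1$ and $Z_2$, with projections $\Delta_{s_i'}$. Write
  $\Sigma_f\mathbin{\&}\Sigma_g=\Sigma_h$ with $h:W'\to W$. The equivalences
  \[
    \Delta_{s_1}\Sigma_h\simeq\Sigma_f\Delta_{s_1'},
    \qquad
    \Delta_{s_2}\Sigma_h\simeq\Sigma_g\Delta_{s_2'}
  \]
  are equivalences of spans, by Lemma~\ref{lem:rep}. They say that
  $\pi(h)\simeq(f,g)$, whence $h\simeq z$, and that $s_i'$ is the pullback of $s_i$
  along $h$. The functor $\cC/Z\to\cC/Z_1\times\cC/Z_2$ induced by $\pi$ is
  therefore identified with $(\Delta_{s_1'},\Delta_{s_2'})$, which is bijective on
  equivalence classes because $W'$ is a product. By Lemma~\ref{lem:approx}, $\pi$
  is an equivalence, and Lemma~\ref{lem:recog} applies.
\end{proof}

\section{Closed structure}
\label{sec:closed}
In this section, $(\cC,\cA)$ is additive, so that products in $\Poly$ are given
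by $+$. We determine which exponentials exist.

\subsection{Currying}
A morphism $A+A'\to B$ is an arity if and only if both $A\to B$ and $A'\to B$
are. Indeed, it factors through the arity $B+B\to B$, and the inclusions into
$A+A'$ are arities. For monomials $N:I\to B$ and $N':J\to B$, the functor
$(N\boxtimes N')(x,y)=Nx\times_BN'y$ is thus a monomial, and $\boxtimes$ is an
equivalence
\begin{equation}
  \label{eq:seely}
  \Ar_I(B)\times\Ar_J(B)\simeq\Ar_{I+J}(B).
\end{equation}
Its inverse is $M\mapsto(M(-,1),M(1,-))$, because monomials preserve finite
products.

Let $U=\Sigma_tN_U:J\to K$ be a polynomial with operations $t:E\to K$. By the
Yoneda lemma, it corresponds to a morphism of presheaves
\[
  \chi_U:\Map(-,E)\to\cP_{J,K},
  \qquad
  f\mapsto(\Delta_fN_U,tf).
\]
It also determines the polynomial $\ev_U=\Sigma_t(\id_E\boxtimes N_U):E+J\to K$,
that is
\[
  \ev_U(x,y)_k=\sum_{e:E_k}x_e\times\prod_{a:A_e}y_{s(a)}.
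\]

\begin{proposition}
  \label{prop:curry}
  With these notations, the following hold.
  \begin{enumerate}[(1)]
  \item If $\chi_U$ is an equivalence, then $\ev_U$ is an exponential in $\Poly$.
  \item If every $\chi_U(B)$ is bijective on components, then $\ev_U$ is an
    exponential in $h_1\Poly$.
  \item If $\ev_U$ is an exponential in $h_m\Poly$, with $m=1$ or $2$, then every
    $\chi_U(B)$ is an equivalence on $(m-1)$-truncations.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Since $\ev_U(-,1)=\Sigma_t$, the functor $\Phi_I$ commutes with the projections
  to $\cC$, and is thus a morphism of right fibrations. For $f:B\to E$ and a
  monomial $N:I\to B$, the projection formula gives a natural equivalence
  \begin{equation}
    \label{eq:curry}
    \ev_U(\Sigma_fNx,y)=\Sigma_t(\Sigma_fNx\times_EN_Uy)
    \simeq\Sigma_{tf}(Nx\times_B\Delta_fN_Uy).
  \end{equation}
  Through~\eqref{eq:seely}, the action of $\Phi_I$ on the fibers over $B$ is
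  therefore
  \[
    \id\times\chi_U(B):\Ar_I(B)\times\Map(B,E)\to\Ar_I(B)\times\cP_{J,K}(B).
  \]
  This proves (1). It also proves (2), since a map of spaces over the core of
  $\cC$ which is bijective on the components of each fiber is bijective on
  components.

  For (3), consider on both sides of $\Phi_I$ the polynomials whose component
  $N\in\Ar_I(B)$ is invertible. They form unions of components of the spaces of
  polynomials, the first being the preimage of the second. By
  Lemma~\ref{lem:span}, the space of pairs $(B,N)$ with $N$ invertible is
  contractible, with center $(I,\id)$. The restriction of $\Phi_I$ to these
  components is thus $\chi_U(I)$, and $I$ is arbitrary.
\end{proof}

\subsection{Linearity of evaluation}
In principle, an evaluation could use its first argument several times, or not at
all. We show that this does not happen.

\begin{proposition}
  \label{prop:rigid}
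  Every exponential $\ev:E+J\to K$ in $h_1\Poly$ is equivalent to $\ev_U$ for some
  polynomial $U:J\to K$ with operations $E$. In particular, a polynomial and its
  transpose have equivalent objects of operations.
\end{proposition}
\begin{proof}
  Using~\eqref{eq:seely}, write $\ev=\Sigma_t(N\boxtimes N')$, with $t:B\to K$ and
  monomials $N:E\to B$ and $N':J\to B$. Set $U=\Sigma_tN'$, and let $M:B\to E$ be
  the transpose of $\ev_U:B+J\to K$. We have
  \[
    \ev\simeq\ev_U\circ(N\mathbin{\&}\id),
    \qquad
    \ev_U\simeq\ev\circ(M\mathbin{\&}\id).
  \]
  On the one hand, $\ev\circ(MN\mathbin{\&}\id)\simeq\ev$, so $MN\simeq\id$ by
  uniqueness of transposes. On the other hand,
  $\ev_U\circ(NM\mathbin{\&}\id)\simeq\ev_U$, and setting the second variable to
  $1$ gives $\Sigma_tNM\simeq\Sigma_t$. By Lemmas~\ref{lem:cancel}
  and~\ref{lem:span}, $N$ is the pushforward along an equivalence $E\simeq B$,
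  which identifies $\ev$ with $\ev_U$. The last claim follows
  from~\eqref{eq:curry}.
\end{proof}

A bicategory only sees the fundamental groupoids of the spaces of polynomials.
This is nevertheless enough to obtain univalence in all dimensions. The argument
is analogous to the familiar fact that a universe is univalent as soon as the
maps from identities to equivalences have sections.

\begin{proposition}
  \label{prop:univ}
  If $[1,1]$ exists in $h_2\Poly$, then $\cA$ has a classifier.
\end{proposition}
\begin{proof}
  By Propositions~\ref{prop:rigid} and~\ref{prop:curry}, there is an arity
  $A\to E$ such that each map $\chi(B):\Map(B,E)\to\Ar(B)$ is an equivalence on
  fundamental groupoids. Its fibers are thus nonempty and connected.

  Let $A_1$ and $A_2$ be the two pullbacks of $A$ to $E\times E$. Since they are
  arities, the internal homs from $A_i$ to $A_j$ exist in $\cC/(E\times E)$. From
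  them we obtain, by finite limits, the object $R$ of morphisms $A_1\to A_2$
  equipped with a left and a right inverse. It classifies equivalences, so that
  \[
    \Map(B,R)\simeq\Map(B,E)\times_{\Ar(B)}\Map(B,E).
  \]
  The first projection $R\to E$ induces on $\Map(B,-)$ a pullback of $\chi(B)$,
  hence a bijection on components. By the Yoneda lemma in the homotopy category of
  $\cC$, it is an equivalence. The fibers of $\chi(B)$ over its image are therefore
  contractible, and this image is all of $\Ar(B)$.
\end{proof}

\section{Cartesian closed bicategories of polynomials}
\label{sec:main}
We now drop the assumption that $(\cC,\cA)$ is additive.

\subsection{Additivity from closure}
In the next two statements, $h_1\Poly$ is cartesian closed, $E=[1,1]$, and
$\nu:Z\to E$ is the name of the identity polynomial of $1$, seen as an object of
$\cC/E$ by Lemma~\ref{lem:recog}.

\begin{lemma}
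  \label{lem:double}
  If $0\to1$ is an arity, then so is the codiagonal $Z+Z\to Z$.
\end{lemma}
\begin{proof}
  By Propositions~\ref{prop:ext1} and~\ref{prop:prod}, $\cC$ is extensive and
  products are given by $+$. Let $F:Z+Z\to E$ be the transpose of
  \[
    (x,x',y)\mapsto\ev(\Sigma_\nu x,\ev(\Sigma_\nu x',y)).
  \]
  Constants are polynomials and $\ev(\Sigma_\nu1,y)\simeq y$. By uniqueness of
  transposes, we get $F(-,1)\simeq\Sigma_\nu\simeq F(1,-)$. Write the arity of $F$
  as $A+A'\to B$, according to the two copies of $Z$. Then $F(-,1)$ and $F(1,-)$
  have arities $A\to B$ and $A'\to B$. Both are thus invertible, and $B\simeq Z$.
\end{proof}

\begin{proposition}
  \label{prop:stable}
  If $h_1\Poly$ is stably cartesian closed, then $(\cC,\cA)$ is additive.
\end{proposition}
\begin{proof}
  Let $Z'\to E$ be the name of the linear polynomial $D:y\mapsto Z\times y$. We
  begin with two observations.
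  \begin{enumerate}[(i)]
  \item If $(\cC/X,\cA)$ is additive, then $X\times Z\to X$ is invertible. Indeed,
    by stability $X\times Z$ is the name of the identity over $X$, and
    Proposition~\ref{prop:rigid} applies in $\cC/X$.
  \item If $(\cC/Z,\cA)$ is additive, then $Z\times Z'\simeq Z$ over $E$, where
    $Z\times Z'$ maps to $E$ through $Z'$. Indeed, by (i) the projections
    $Z\times Z\to Z$ are invertible. So $D$ becomes the identity over $Z$, and
    comparing names gives $Z\times Z'\simeq Z\times Z$ over $Z\times E$.
  \end{enumerate}

  Suppose first that $0\to1$ is an arity. By Proposition~\ref{prop:ext1}, $\cC$ is
  extensive and $\cA$ is closed under sums. By Lemma~\ref{lem:double},
  $(\cC/Z,\cA)$ is additive, so (ii) gives a morphism $Z\to Z'$ over $E$. Applying
  the functor $\ev(-,1)$, we obtain a morphism from $\Op\id=1$ to $\Op D=Z$.
  Pulling back $Z+Z\to Z$ along it shows that $1+1\to1$ is an arity, so
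  $(\cC,\cA)$ is additive.

  In general, $0\to Z$ and $0\to Z'$ are arities by Lemma~\ref{lem:recog}. The
  case just treated shows that $(\cC/Z,\cA)$ and $(\cC/Z',\cA)$ are additive. By
  (i) with $X=Z'$ and by (ii), we have $Z'\simeq Z\times Z'\simeq Z$ over $E$. Hence
  $D\simeq\id$, so $Z\simeq1$. Thus $0\to1$ is an arity, and we are in the first
  case.
\end{proof}

\subsection{The characterization}
We now have everything needed for our main result.

\begin{theorem}
  \label{thm:main}
  Let $\cC$ be an $\infty$-category with finite limits and $\cA$ a class of
  arities. The following are equivalent:
  \begin{enumerate}[(a)]
  \item the $(\infty,2)$-category $\Poly(\cC,\cA)$ is cartesian closed;
  \item the bicategory $h_2\Poly(\cC,\cA)$ is stably cartesian closed;
  \item $\cC$ is extensive, $0\to1$ and $1+1\to1$ are arities, and $\cA$ has a
    classifier.
  \end{enumerate}
  In this case, $J\mathbin{\&}K=J+K$ and $[J,K]=\Exp J\times K$. When $(\cC,\cA)$ is
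  additive, these conditions are also equivalent to:
  \begin{enumerate}[(a),start=4]
  \item the single exponential $[1,1]$ exists in $h_2\Poly(\cC,\cA)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Assume (c). The sum of two arities is the pullback of the classifier along the
  copairing of their classifying morphisms. So $(\cC,\cA)$ is additive, and $\Poly$
  has finite products by Proposition~\ref{prop:prod}. The object $\Exp J\times K$
  represents $\cP_{J,K}$. Taking for $U$ the universal element,
  Proposition~\ref{prop:curry} gives (a) and the announced formula. Condition (c)
  passes to $\cC/X$, with the pullback of the classifier as classifier, and base
  change preserves $0$, $+$, $\Exp$ and $\ev_U$. This gives (b).

  In the additive case, (a) clearly implies (d), and (d) implies (c) by
  Proposition~\ref{prop:univ}. With Proposition~\ref{prop:stable}, this also shows
  that (b) implies (c) in general.

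  Finally, assume (a). By Propositions~\ref{prop:ext2} and~\ref{prop:prod}, $\cC$
  is extensive and products are given by $+$. Let $\ev:E+1\to1$ be the exponential
  $[1,1]$. Write its arity as $A+A'\to B$, where $A$ lies over $E$ and $A'$ over
  $1$, and consider the resulting span $E\xleftarrow{s}A\xrightarrow{p}B$. Slice
  the equivalence $\Phi_E$ over $\id_E$. By~\eqref{eq:slice}, the functor
  $\cC/E\to\cC/B$ sending $x$ to $\ev(x,1)\to\ev(1,1)$ is an equivalence. Its left
  adjoint is $\Sigma_s\Delta_p$, so $s$ and $p$ are invertible by
  Lemma~\ref{lem:span}. Identifying $A$, $B$ and $E$, we have
  \[
    \ev(x,y)=\sum_{e:E}x_e\times y^{A'_e},
  \]
  with arity $E+A'\to E$. Let $\nu:Z\to E$ be the name of the identity.
  By~\eqref{eq:comp}, the polynomial $\ev(\nu,-)$ has operations $Z$ and parameters
  $\Delta_\nu A'$. Both are therefore terminal. Since $0\to Z$ is an arity, so is
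  $0\to1$, and pulling back $E+A'\to E$ along $\nu$ gives the arity $1+1\to1$.
  Lastly, $\Poly(1,1)\simeq\Poly(0,E)=\cC/E$ has a terminal object. As it is the
  right fibration associated with $\Ar$, this presheaf is representable, which
  proves (c).
\end{proof}

For example, let $\cC$ consist of the $n$-truncated objects of an $\infty$-topos,
with $1\leq n\leq\infty$, and let the arities be the families of finite types.
They are classified by the groupoid $\mathbb B$ of natural numbers and
bijections, so (c) holds. The main theorem of~\cite{FMLS} is the case $n=1$ of
(b). The converse implications have the following consequences.

\begin{corollary}
  If $\cC$ is an ordinary category which is not equivalent to the terminal one,
  then the bicategory $\Poly(\cC,\cA)$ is not cartesian closed, whatever the class
  $\cA$.
\end{corollary}
\begin{proof}
  Under (c), the space $\Ar(1)\simeq\Map(1,V)$ is a set, so the symmetry of $1+1$
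  is the identity. As coproducts are disjoint, $0\simeq1$, and $\cC\simeq\cC/0$ is
  trivial.
\end{proof}

\begin{corollary}
  Let $\cC$ be locally cartesian closed and locally small, but not essentially
  small. If all morphisms are arities, then not even $h_1\Poly$ is cartesian
  closed.
\end{corollary}
\begin{proof}
  Otherwise $(\cC,\cA)$ is additive by Proposition~\ref{prop:ext1}. By
  Propositions~\ref{prop:rigid} and~\ref{prop:curry}, the small set
  $\pi_0\Map(1,[1,1])$ is then in bijection with the equivalence classes of objects
  of $\cC$.
\end{proof}

\begin{remark}
  One cannot take all indexed transformations as 2-cells. Suppose that
  $(\cC,\cA)$ is additive and that $\Phi_0$ is an equivalence for this choice, with
  $J=K=1$. Transformations between polynomials out of $0$ are all cartesian, and
  $\Phi_0$ preserves cartesian transformations. So the transformation from the
  identity to the constant polynomial $1$ is cartesian, which means that every
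  object of $\cC$ is terminal.
\end{remark}

\subsection{An unstable closure}
The word ``stably'' cannot be removed from condition (b). The internal hom below
is modeled on the exponentials of Grothendieck constructions used in automatic
differentiation~\cite{VS}.

\begin{proposition}
  \label{prop:counter}
  There is an extensive $(2,1)$-category $\cC$ with finite limits, and a class of
  arities containing neither $0\to1$ nor $1+1\to1$, such that $h_2\Poly$ is
  cartesian closed.
\end{proposition}
\begin{proof}
  An object of $\cC$ is a groupoid $I$ with a family of finite sets $I[i]$ indexed
  by $i:I$. A morphism is a functor $f:I\to J$ with a natural family of functions
  $I[i]\to J[fi]$. This is the full subcategory of arrows of groupoids on the
  finite coverings, so it has finite limits and is extensive.

  Call $p:A\to B$ an arity when its fibers $A_b$ are finite sets and the functions
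  $\sum_{a:A_b}A[a]\to B[b]$ are bijections. This class is stable under
  composition, pullback and sums, and contains neither $0\to1$ nor $1+1\to1$. For
  $X$ over $A$, let $\Pi_pX$ have fiber $\prod_{a:A_b}X_a$ over $b$, with the set
  $\sum_aX[\sigma a]$ attached to a section $\sigma$. This is right adjoint to
  $\Delta_p$. Indeed, a morphism $\Delta_pY\to X$ gives, for each $y$ over $b$, a
  section $\sigma$ and functions $Y[y]\times_{B[b]}A[a]\to X[\sigma a]$ over $A[a]$,
  and these amount to one function $Y[y]\to\sum_aX[\sigma a]$ over $B[b]$. We thus
  have a class of arities, and products exist by Proposition~\ref{prop:prod}.

  An arity over $B$ amounts to a family of finite sets $A_b$ with functions
  $B[b]\to A_b$. Hence a polynomial $I\to K$ is the same as a groupoid equipped
  with a functor to the groupoid $T(I,K)$ of tuples $(k,A,s,F)$, where $k:K$, $A$
  is a finite set, $s:A\to I$ is a functor, and $F$ is a span of finite sets
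  \[
    K[k]\longleftarrow F\longrightarrow\sum_{a:A}I[sa].
  \]
  By the description of $\Pi_p$, composition of polynomials acts on underlying
  groupoids as in~\eqref{eq:comp}, and on the last components by composing spans.

  Let $E$ be the groupoid $T(J,K)$, with $E[e]=K[k]$ for $e=(k,A,s,F)$. Let
  $\ev:E+J\to K$ be the polynomial given by the functor
  \[
    T(J,K)\to T(E+J,K),
    \qquad
    e\mapsto(k,\ 1+A,\ [e,s],\ K[k]+F),
  \]
  where the summand $K[k]$ is the identity span. By the description of
  composition, $\Phi_I$ acts on spaces of polynomials by postcomposition with
  \[
    T(I,E)\to T(I+J,K),
    \qquad
    ((k,A,s,F),A',s',F')\mapsto(k,\ A'+A,\ [s',s],\ F'+F).
  \]
  This functor is an equivalence: its inverse splits the set of parameters and the
  span into their parts over $I$ and over $J$.
\end{proof}

\section{Polynomials in truncated types}
\label{sec:types}
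Fix $0\leq n\leq\infty$, and let $\cC$ be the $\infty$-category of small
$n$-truncated spaces, or $n$-types. It is extensive and locally cartesian closed.
Let $\cV$ be a class of $n$-types which contains the point and is closed under
equivalences and dependent sums. The morphisms with fibers in $\cV$ form a class
of arities which is closed under sums, and we write $\Poly_n(\cV)$ for the
resulting $(\infty,2)$-category. We also regard $\cV$ as a possibly large space,
whose loop space at $A$ is the space $\Aut(A)$ of self-equivalences. Then
\begin{equation}
  \label{eq:W}
  \Ar(B)\simeq\Map(B,\cV),
  \qquad
  \cP_{J,K}(B)\simeq\Map(B,\cW_{J,K}),
  \quad\text{where}\quad
  \cW_{J,K}=\Bigl(\sum_{A:\cV}J^A\Bigr)\times K.
\end{equation}

\subsection{Detecting equivalences with groupoids}
Homotopy classes of maps out of sets cannot distinguish a space from its set of
components. This is why Girard's category is closed. Maps out of groupoids, on
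the contrary, detect all equivalences.

\begin{lemma}
  \label{lem:KT}
  Let $f:E\to Y$ be a map of spaces such that $\pi_0\Map(X,E)\to\pi_0\Map(X,Y)$ is
  bijective for every groupoid $X$. Then $f$ is an equivalence.
\end{lemma}
\begin{proof}
  By the Kan--Thurston theorem~\cite{KT}, every connected space $S$ receives an
  acyclic map $q_S:BG\to S$ for some discrete group $G$. For any space $T$,
  precomposition with $q_S$ identifies $\pi_0\Map(S,T)$ with the set of classes of
  those maps $BG\to T$ which kill $\ker\pi_1(q_S)$, see~\cite[Lemma~3.4]{Rap}.

  Taking for $X$ the point and the circle, we see that $f$ is bijective on $\pi_0$
  and injective on fundamental groups. We may thus assume that $E$ and $Y$ are
  connected. Choose $g$ with $fg\simeq q_Y$. It kills $\ker\pi_1(q_Y)$, so
  $g\simeq rq_Y$ for some $r:Y\to E$, and $frq_Y\simeq q_Y$ gives $fr\simeq\id$. Then
  $frfq_E\simeq fq_E$, so $rfq_E\simeq q_E$ by hypothesis, and $rf\simeq\id$.
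\end{proof}

\subsection{The admissible arities}
\begin{theorem}
  \label{thm:types}
  Consider the following conditions:
  \begin{enumerate}[(i)]
  \item $\cV$ contains the empty set and the two-element set;
  \item the equivalence classes of elements of $\cV$ form a small set;
  \item $\Aut(A)$ is an $(n-1)$-type for every $A$ in $\cV$ (no condition if
    $n=\infty$).
  \end{enumerate}
  Each of $\Poly_n(\cV)$ and $h_2\Poly_n(\cV)$ is cartesian closed if and only if
  (i), (ii) and (iii) hold. For $n\geq1$, the same is true of $h_1\Poly_n(\cV)$.
  The category $h_1\Poly_0(\cV)$ is cartesian closed if and only if (i) and (ii)
  hold.
\end{theorem}
\begin{proof}
  By~\eqref{eq:W}, a classifier exists exactly when the space $\cV$ is a small
  $n$-type, that is, when (ii) and (iii) hold. The three conditions are thus
  sufficient in all cases, by Theorem~\ref{thm:main}.

  Suppose that $h_1\Poly_n(\cV)$ is cartesian closed. Let $Z$ and $Z_0$ be the
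  names of the identity of $1$ and of the polynomial $1\to1$ with no operations.
  They are not equivalent over $[1,1]$, so one of them has a point. By
  Lemma~\ref{lem:recog} and pullback along this point, $0\to1$ is an arity. If $Z$
  were empty, applying $\ev(-,1)$ to $Z\to Z_0$ would give a map $1\to0$. So $Z$
  has a point, and Lemma~\ref{lem:double} shows that $1+1\to1$ is an arity. This
  proves (i), and we are in the additive case. Propositions~\ref{prop:rigid}
  and~\ref{prop:curry} now give a map $[1,1]\to\cV$ which is bijective on homotopy
  classes of maps out of any $n$-type. The case of the point gives (ii). If
  $n\geq1$, the map is an equivalence by Lemma~\ref{lem:KT}, which gives (iii). If
  $h_2\Poly_n(\cV)$ is closed, then (iii) holds for every $n$ by condition (d) of
  Theorem~\ref{thm:main}.

  Finally, let $n=0$ and assume (i) and (ii). Choose a point in each component of
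  $\cW_{J,K}$. By~\eqref{eq:W}, this defines a polynomial $U$ with operations
  $\pi_0\cW_{J,K}$ such that $\chi_U(B)$ is bijective on components for every set
  $B$. We conclude by Proposition~\ref{prop:curry}.
\end{proof}

\noindent
For $n=0$, conditions (i) and (ii) say that $\cV$ consists of the sets smaller
than an infinite regular cardinal, the case of finite sets being Girard's
theorem~\cite{Gir}. Conditions (i) and (iii) are then incompatible.

\begin{remark}
  Under (i), closure cannot hold partially: if one exponential $[J,K]$, with $J$
  and $K$ nonempty, exists in $h_2\Poly_n(\cV)$, then all exponentials do. Indeed,
  the map $[J,K]\to\cW_{J,K}$ given by Proposition~\ref{prop:rigid} is an
  equivalence. This follows from Proposition~\ref{prop:curry}, together with
  Lemma~\ref{lem:KT} if $n\geq1$, and with the fact that both spaces are groupoids
  if $n=0$. As $\cV$ is a retract of $\cW_{J,K}$, it is a small $n$-type.
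\end{remark}

For a groupoid $A$, the fundamental group of $\Aut(A)$ at the identity is the
product of the centers of the fundamental groups of the components of $A$. For
$n=1$, condition (iii) thus says that all these centers are trivial. In
particular, arities need not be sets.

\begin{corollary}
  Let $G$ be a group. The groupoid $BG$ belongs to some class $\cV$ for which
  $h_2\Poly_1(\cV)$ is cartesian closed if and only if every element $g\neq1$ of
  $G$ has infinitely many conjugates.
\end{corollary}
\begin{proof}
  Such a class contains the finite sets. By closure under dependent sums, it
  contains $BH$ for every subgroup $H$ of finite index in $G$. If $g\neq1$ had
  finitely many conjugates, its centralizer would be such a subgroup with
  nontrivial center, contradicting (iii).

  Conversely, groups with the stated property have trivial center, include the
  trivial group, and are stable under extensions and subgroups of finite index.
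  Let $\cV$ consist of the finite sums of groupoids $BH$, where $H$ has this
  property and cardinality at most $|G|+\aleph_0$. In a dependent sum of such
  groupoids there are finitely many components, and each fundamental group is an
  extension of a finite index subgroup of a group of the base by a group of the
  fiber. So $\cV$ is closed under dependent sums, and it satisfies (i), (ii)
  and (iii).
\end{proof}

\noindent
For instance, a wedge of two circles can be an arity in a cartesian closed
bicategory of polynomials in groupoids, whereas a single circle cannot.

\section{Future work}
We have characterized the cartesian closure of polynomials with cartesian
2-cells, as well as their stable closure with invertible ones. We have not
classified the unstable closures over an arbitrary base. In particular, we do not
know whether an example such as that of Proposition~\ref{prop:counter} exists
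over a locally cartesian closed base.

It would also be interesting to restrict the sums as well as the products, as is
done for the bispans of~\cite{EH}. Finally, the arguments of
Section~\ref{sec:closed} involve only low-dimensional coherence data, which makes
them natural candidates for a formalization on top of the Agda development
of~\cite{FMLS}.

\end{document}
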